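\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\osc}{osc}

\title{Birkhoff Ideals Have No Gr\"obner Bases of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $I_n$ be the toric ideal of the $n\times n$ permutation matrices. Diaconis and Eriksson conjectured, and Yamaguchi, Ogawa and Takemura proved, that $I_n$ is generated in degree at most three. We show that the Gr\"obner version of this statement is false, even when three is replaced by an arbitrary constant. For every term order, the reduced Gr\"obner basis of $I_n$ has an element of degree $\Omega((\log n/\log\log n)^{1/3})$. The same bound holds for the largest minimal non-face of every regular triangulation of the Birkhoff polytope. The binomials we find are primitive walks of a graph ideal, which we embed in $I_n$ by subdividing edges at random.
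\end{abstract}
\maketitle

\section{Introduction}
Let $\Bbbk$ be a field, and let $\Bbbk[{\bf x}]$ have one variable $x_M$ for each perfect matching $M$ of the complete bipartite graph $K_{n,n}$. The \emph{Birkhoff ideal} $I_n$ is the kernel of the homomorphism $x_M\mapsto\prod_{e\in M}s_e$, where the $s_e$ are variables indexed by the edges. It is the toric ideal of the \emph{Birkhoff polytope} $B_n$, the convex hull of the permutation matrices. Its binomials are the moves used to analyze ranked data in algebraic statistics, and they also describe the edge recolorings of regular bipartite multigraphs (see \cite{DS98, DE06, YOT14}).

Diaconis and Sturmfels \cite{DS98} showed that $I_n$ has a reverse lexicographic Gr\"obner basis of degree at most $n$. Generating sets can do far better. Diaconis and Eriksson \cite{DE06} conjectured that degree three always suffices. This was proved in \cite{YOT14} and extended to all flow polytopes in \cite{DJ16}. For several families of flow polytopes, a well-chosen term order gives a quadratic Gr\"obner basis. These include the smooth $3\times3$ transportation polytopes \cite{HP09} and the polytopes of unit flows in acyclic graphs \cite{DKK12}. In the other direction, Lenz \cite{Len07} found particular reverse lexicographic orders for which the Gr\"obner bases of transportation polytopes have large degree.

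In this paper we ask what the \emph{best} term order can achieve. Let $\gamma(n)$ be the least $D$ such that $I_n$ has a Gr\"obner basis of degree at most $D$ for some term order on $\Bbbk[{\bf x}]$. The results above give $3\le\gamma(n)\le n$ for $n\ge3$, and to our knowledge no better lower bound was known. The Gr\"obner version of the Diaconis--Eriksson conjecture would say that $\gamma(n)=3$, or at least that $\gamma(n)$ is bounded. Our main result shows that it is unbounded.

\begin{thm}\label{intro:main}
There is an absolute constant $c_0$ with the following property. If $k\ge3$ and $n\ge\exp(c_0k^3\log k)$, then for every term order $\prec$ the ideal $\ini_\prec(I_n)$ has a squarefree minimal generator of degree $k$. In particular,
\[
\gamma(n)=\Omega\bigl((\log n/\log\log n)^{1/3}\bigr).
\]
\end{thm}

Toric ideals with quadratic generators but no quadratic Gr\"obner basis have long been known \cite{OH99a}, and it was recently shown that the toric ideal of a matroid need not have a quadratic Gr\"obner basis \cite{BCLLM26, DFMR26}. For Birkhoff ideals the gap between generators and Gr\"obner bases is arbitrarily large. The obstruction also survives in the radical of the initial ideal, so it has a geometric form.

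\begin{thm}\label{intro:triang}
For $k$ and $n$ as in Theorem \ref{intro:main}, every regular triangulation of $B_n$ on its vertices has a minimal non-face with $k$ vertices.
\end{thm}

Our starting point is the work of Boocher, Brown, Duff, Lyman, Murayama, Nesky and Schaefer \cite{BBD15} on robust graph ideals. They compare generating sets with Gr\"obner bases by cutting a primitive walk down to shorter walks, along chords or blocks, and checking whether one term divides another. They also observe that replacing an edge by three edges preserves the primitive walks \cite[Prop.~3.3]{BBD15}. We carry both ideas over to perfect matchings. Certain faces of $B_n$ have graph ideals as their toric ideals, and a long cycle of such a graph is forced into the Gr\"obner basis when none of its chords gives a reduction. Replacing an edge by three edges leaves the ideal of the face unchanged, but alters the way the face sits in $B_n$. If we do this a random number of times, a term order can barely distinguish the graph from a complete bipartite graph, and there we can find the cycle we need. The idea of playing symmetric copies of a binomial against an arbitrary term order goes back at least to Ohsugi and Hibi \cite{OH99b}.

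The paper is organized as follows. In Section 2 we construct the faces and give the criterion on chords. In Section 3 we show that every large generic matrix contains an array that meets the criterion. In Section 4 we transfer this array to a face of $B_n$ and prove Theorem \ref{intro:main}. Section 5 contains Theorem \ref{intro:triang} and other applications, and we close with some open questions.

\section{Perfect Matchings and Graph Ideals}
The \emph{fiber} of a monomial of $\Bbbk[{\bf x}]$ is the set of monomials with the same image under $x_M\mapsto\prod_{e\in M}s_e$. A \emph{weight} $w$ assigns a real number to each perfect matching of $K_{n,n}$, and we extend it additively to monomials. We call $w$ \emph{generic} if its values are linearly independent over $\Q$. In that case distinct monomials have distinct weights, so $\ini_w(I_n)$ is a monomial ideal. A monomial lies outside it, or is \emph{standard}, exactly when it has the least weight in its fiber.

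For every term order $\prec$, the equality $\ini_\prec(I_n)=\ini_w(I_n)$ holds on a nonempty open set of weights \cite[Ch.~1--2]{Stu96}. This set contains generic weights, so it is enough to consider those.

\begin{definition}\label{def:comb}
Fix integers $k\ge3$ and $N\ge1$. A \emph{comb} is a bipartite graph $G$ with $n$ vertices in each color class, made of the following pieces:
\begin{enumerate}
\item a path $(p_0,q_0,p_1,q_1,\ldots,p_k,q_k)$, called the \emph{spine}, and two further vertices $\sigma,\tau$;
\item for each $u\in\{0,\ldots,k-1\}$, a set $R_u$ of $N$ paths from $\sigma$ to $p_u$, called the \emph{rows at position $u$};
\item for each $v\in\{1,\ldots,k\}$, a set $C_v$ of $N$ paths from $\tau$ to $q_v$, called the \emph{columns at position $v$};
\item as many isolated edges as are needed to reach $2n$ vertices.
\end{enumerate}
Rows and columns are both called \emph{legs}. Each leg has its own interior vertices and has $2\ell+1$ edges for some $\ell\ge1$, which we call its \emph{size}.
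\end{definition}

Thus a leg of size $\ell$ arises from a single edge by replacing an edge with three edges $\ell$ times. It contributes $\ell$ vertices to each color class. The vertices $\sigma,q_0,\ldots,q_k$ lie in one class and $\tau,p_0,\ldots,p_k$ lie in the other; see Figure \ref{fig:comb}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.25cm,y=1.1cm]
\draw[thick] (0,0)--(7,0);
\foreach \x in {0,2,4}{\draw[dashed] (2,1.4)--(\x,0);}
\foreach \x in {3,5,7}{\draw[dashed] (5,-1.4)--(\x,0);}
\foreach \x/\i in {0/0,2/1,4/2,6/3}{\draw[fill=black] (\x,0) circle (2pt) node[below=2pt]{$p_{\i}$};}
\foreach \x/\i in {1/0,3/1,5/2,7/3}{\draw[fill=white] (\x,0) circle (2pt) node[above=2pt]{$q_{\i}$};}
\draw[fill=white] (2,1.4) circle (2pt) node[above=2pt]{$\sigma$};
\draw[fill=black] (5,-1.4) circle (2pt) node[below=2pt]{$\tau$};
\end{tikzpicture}
\caption{A comb with $k=3$ and $N=1$. The dashed lines are legs.}
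\label{fig:comb}
\end{figure}

In a perfect matching of $G$, the edges of a leg cover either both of its ends or neither, and each case determines the matching along the leg. In the first case we call the leg \emph{active}.

\begin{prop}\label{prop:matchings}
A comb has exactly one perfect matching $M(r,c)$ for each pair $r\in R_u$, $c\in C_v$ with $u\le v$, and no others. The active legs of $M(r,c)$ are $r$ and $c$. Two multisets of these matchings use every edge equally often if and only if they use every row and every column equally often.
\end{prop}
\begin{proof}
To cover $\sigma$ and $\tau$, exactly one row $r\in R_u$ and one column $c\in C_v$ must be active. It remains to match the spine with $p_u$ and $q_v$ removed. If $u>v$, the part of the spine before $q_v$ has an odd number of vertices, so this is impossible. If $u\le v$, there is exactly one way: use $q_hp_{h+1}$ for $u\le h<v$, and use $p_hq_h$ for $h<u$ and for $h>v$.

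Write $[\,\cdot\,]$ for the indicator of a condition. The multiplicity of $q_hp_{h+1}$ in $M(r,c)$ is $[u\le h]-[v\le h]$, and that of $p_hq_h$ is $[u>h]+[v<h]$. The multiplicity of an edge in a leg depends only on whether that leg is active. So the incidence vector of $M(r,c)$ is a function of $r$ plus a function of $c$, which proves one direction of the last claim. The other follows by looking at the edges incident to $\sigma$ and $\tau$.
\end{proof}

In other words, the toric ideal of the perfect matchings of $G$ is the toric ideal of a bipartite graph $H$, whose vertices are the legs and whose edges join $R_u$ to $C_v$ for $u\le v$. The graph $H$ does not depend on the sizes of the legs.

Choose $r_i\in R_{i-1}$ and $c_i\in C_i$ for $1\le i\le k$. Then $r_ic_j$ is an edge of $H$ exactly when $j\ge i-1$. The cycle $(r_1,c_1,r_2,c_2,\ldots,r_k,c_k)$ is a primitive walk of $H$. Its chords are the edges $r_sc_t$ with $s<t$ and $(s,t)\ne(1,k)$, and the chord $r_sc_t$ cuts off the shorter cycle $(r_s,c_s,\ldots,r_t,c_t)$. This suggests the following definition.

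\begin{definition}\label{def:critical}
Let $A=(a_{ij})$ be an array of real numbers, defined at least for $1\le i,j\le k$ with $j\ge i-1$. For $1\le s<t\le k$ put
\[
\kappa(s,t)=a_{st}+\sum_{i=s+1}^{t}a_{i,i-1}-\sum_{i=s}^{t}a_{ii}.
\]
We call $A$ \emph{critical} if $\kappa(1,k)<0$ and $\kappa(s,t)\ge0$ for all other pairs $s<t$.
\end{definition}

\begin{lemma}\label{lem:chords}
Let $w$ be a generic weight, and let $G\subset K_{n,n}$ be a comb. Suppose that $r_i\in R_{i-1}$ and $c_i\in C_i$ are such that the array $a_{ij}=w(M(r_i,c_j))$ is critical. Then $\prod_{i=1}^kx_{M(r_i,c_i)}$ is a minimal generator of both $\ini_w(I_n)$ and its radical.
\end{lemma}
\begin{proof}
For $S\subseteq\{1,\ldots,k\}$, let ${\bf x}_S=\prod_{i\in S}x_{M(r_i,c_i)}$. By Proposition \ref{prop:matchings}, the full product lies in the same fiber as $x_{M(r_1,c_k)}\prod_{i=2}^kx_{M(r_i,c_{i-1})}$. The latter has smaller weight because $\kappa(1,k)<0$. So the full product lies in $\ini_w(I_n)$. It now suffices to show that ${\bf x}_S^e$ is standard for every proper subset $S$ and every $e\ge1$.

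Every matching that occurs in the fiber of ${\bf x}_S^e$ uses only edges of $G$. By Proposition \ref{prop:matchings}, a monomial in this fiber is therefore an $e$-regular multigraph on $\{r_i,c_i: i\in S\}$ made of edges of $H$. By K\"onig's theorem it splits into $e$ perfect matchings. Each of these is given by a permutation $\rho$ of $S$ with $\rho(i)\ge i-1$, and we must show that $\sum_{i\in S}a_{i,\rho(i)}\ge\sum_{i\in S}a_{ii}$.

Extend $\rho$ by the identity to $\{1,\ldots,k\}$. If $\rho(1)=t$, then the condition $\rho(i)\ge i-1$ forces $\rho(2)=1,\ldots,\rho(t)=t-1$ in turn. Continuing from $t+1$, we see that every nontrivial cycle of $\rho$ is supported on an interval $\{s,\ldots,t\}\subseteq S$, where it sends $s$ to $t$ and every other $i$ to $i-1$. Such a cycle contributes $\kappa(s,t)$ to the difference of the two sums. Since $S$ is proper, we have $(s,t)\ne(1,k)$, and so $\kappa(s,t)\ge0$.
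\end{proof}

\begin{remark}
Every cycle of length at least six in $H$ has a chord, so the ideal of $H$ has a quadratic Gr\"obner basis \cite{OH99c}. Hence no single comb can prove Theorem \ref{intro:main}. The point will be that one weight cannot be good for all the combs in $K_{n,n}$ at once.
\end{remark}

\section{Critical Arrays in a Full Matrix}
In a comb, the order of the rows and columns in Lemma \ref{lem:chords} is dictated by their positions. In this section we solve the easier problem in which all entries are defined and we may order the rows and columns as we like.

Let $W$ be a real matrix. A \emph{cross difference} of $W$ is a number
\[
W(r,c)+W(r',c')-W(r,c')-W(r',c)\qquad(r\ne r',\ c\ne c').
\]
For a set $R$ of rows and a set $C$ of columns, let $\osc(R,C)$ be the largest absolute value of a cross difference within $R\times C$. We say that $W$ \emph{contains a critical array} if there are distinct rows $r_1,\ldots,r_k$ and distinct columns $c_1,\ldots,c_k$, in any order, such that $(W(r_i,c_j))$ is critical.

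Adding a constant to a row or a column changes neither the cross differences nor the numbers $\kappa(s,t)$. Also, if $(a_{ij})$ is critical then so is $(a_{k+1-j,\,k+1-i})$. Hence $W$ contains a critical array if and only if its transpose does.

\begin{lemma}\label{lem:few}
Suppose that $W$ contains no critical array. Let $R$ be a set of at least $k$ rows, let $C$ be a set of at least two columns, and put $\eta=\osc(R,C)$. Fix $r\in R$ and any row $a$ of $W$, and let $\delta(c)=W(a,c)-W(r,c)$. Then fewer than $k$ columns $c\in C$ satisfy $\delta(c)>\min_C\delta+k\eta$.
\end{lemma}
\begin{proof}
If $a\in R$, then $\delta$ varies by at most $\eta$ on $C$ and there is nothing to prove. So let $a\notin R$, and suppose that $C'\subset C$ is a set of $k$ such columns. Let $b\in C$ minimize $\delta$, so that $b\notin C'$. Choose a set $R'\subseteq R$ of $k$ rows that contains $r$.

By linear programming duality for the assignment problem, we can add constants to the rows and columns so that $W$ is nonnegative on $R'\times C'$ and vanishes on a perfect matching of $R'$ with $C'$. Write this matching as $(f_1,g_1),\ldots,(f_k,g_k)$. Next, add constants to row $a$ and column $b$ so that, for some indices $y$ and $y'$,
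\[
\min_z W(a,g_z)=W(a,g_y)=0\qquad\text{and}\qquad\min_z W(f_z,b)=W(f_{y'},b)=0.
\]
These operations change $\delta$ only by a constant.

The sums $W(f_z,g_{z'})+W(f_{z'},g_z)$ and $W(f_z,b)+W(f_{y'},g_z)$ are either zero or cross differences within $R\times C$, and their terms are nonnegative. Hence all entries of $W$ in $R'\times(C'\cup\{b\})$ lie in $[0,\eta]$. It follows that
\[
k\eta<\delta(g_y)-\delta(b)=-W(r,g_y)-W(a,b)+W(r,b)\le\eta-W(a,b),
\]
so $W(a,b)<-(k-1)\eta$.

Now choose distinct indices $z_2,\ldots,z_{k-1}$ different from $y$ and $y'$, and consider the array with
\[
\text{rows }\ a,f_{z_2},\ldots,f_{z_{k-1}},f_{y'}\qquad\text{and columns }\ g_y,g_{z_2},\ldots,g_{z_{k-1}},b.
\]
Its diagonal is zero, and all its entries other than the corner $W(a,b)$ are nonnegative. Thus $\kappa(s,t)\ge0$ for $(s,t)\ne(1,k)$. Its $k-1$ subdiagonal entries are at most $\eta$, so $\kappa(1,k)<0$. The array is critical, a contradiction.
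\end{proof}

\begin{prop}\label{prop:matrix}
Let $k\ge3$ and $m=3k(4k+2)^{3k}$. Every real $m\times m$ matrix with no vanishing cross difference contains a critical array.
\end{prop}
\begin{proof}
Suppose that $W$ is a counterexample. Among all sets $R$ of $2k$ rows and $C$ of $3k$ columns, choose a pair that minimizes $\eta=\osc(R,C)$. Then $\eta>0$. Fix $r\in R$. For each row $a$ of $W$, let $\delta_a$ be the function $W(a,\cdot)-W(r,\cdot)$ on $C$, shifted so that its minimum is $0$.

For each $a$, mark $k$ columns of $C$ on which $\delta_a$ is largest. By Lemma \ref{lem:few}, every unmarked column $c$ has $0\le\delta_a(c)\le k\eta$, and we label it with the integer $\lfloor4\delta_a(c)/\eta\rfloor\in\{0,\ldots,4k\}$. There are at most $(4k+2)^{3k}$ patterns of marks and labels, so some set $R'$ of $3k$ rows shares one pattern. Let $C'$ be its set of $2k$ unmarked columns. For $a,a'\in R'$ we have $|\delta_a-\delta_{a'}|<\eta/4$ on $C'$, and therefore $\osc(R',C')\le\eta/2$.

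We have passed from a $2k\times3k$ submatrix to a $3k\times2k$ submatrix with at most half the value of $\osc$, and this step did not use minimality. Applying the same step to $R'\times C'$ in the transpose of $W$, we obtain a $2k\times3k$ submatrix of $W$ with $\osc\le\eta/4$. This contradicts the choice of $R$ and $C$.
\end{proof}

\begin{cor}\label{cor:density}
Let $N\ge m$, and let $W$ be an $N\times N$ matrix with no vanishing cross difference. If rows $r_1,\ldots,r_k$ and columns $c_1,\ldots,c_k$ are chosen independently and uniformly, then $(W(r_i,c_j))$ is critical with probability at least $m^{-2k}$.
\end{cor}
\begin{proof}
Each of the $\binom Nm^2$ submatrices of size $m\times m$ contains a critical array, and each array with distinct rows and distinct columns lies in $\binom{N-k}{m-k}^2$ of them. So at least $\binom Nk^2/\binom mk^2\ge(N/m)^{2k}$ of the $N^{2k}$ choices are critical.
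\end{proof}

\section{Random Subdivisions and Gr\"obner Degree}
We will show that in a randomly subdivided comb, the weights hardly depend on the positions of the legs. All probability spaces below are finite. Recall that if two distributions have total variation distance at most $\varepsilon$, then the expectations of a $[0,1]$-valued function under them differ by at most $\varepsilon$.

\begin{definition}
Let $X=(X_1,\ldots,X_N)$ and $Y=(Y_1,\ldots,Y_N)$ be lists of random vectors in $\R^d$, defined on one probability space. We call $X$ and $Y$ \emph{interchangeable} if, for all $i$ and $j$, exchanging $X_i$ with $Y_j$ changes the distribution of each of
\[
(X_1,\ldots,X_N,Y_j)\qquad\text{and}\qquad(Y_1,\ldots,Y_N,X_i)
\]
by at most $1/N$ in total variation.
\end{definition}

No independence is assumed. The property is preserved when one fixed map is applied to all the vectors.

Fix a generic weight $w$, and suppose that $n\ge5k^2N^2$. We form a \emph{random comb} as follows. First choose the sizes of the $2kN$ legs independently and uniformly from $\{1,\ldots,2kN\}$. There is room for this, since $k+2+4k^2N^2\le n$. Then identify the two color classes of the comb with the two sides of $K_{n,n}$ by independent uniform bijections. We regard $R_u$ and $C_v$ as fixed sets of labels. For $r\in R_u$ and $c\in C_v$ with $u\le v$, we obtain a random variable
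\[
W(r,c)=w(M(r,c)).
\]

\begin{lemma}\label{lem:subdivide}
Let $u\ne u'$ be row positions with $u,u'\le h\le k$. To each row $r\in R_u\cup R_{u'}$ associate the vector $(W(r,c))_c$, where $c$ runs over the columns at positions at least $h$. Then the lists given by $R_u$ and $R_{u'}$ are interchangeable. The same holds for the columns at two positions $v,v'\ge h$, evaluated on the rows at positions at most $h$.
\end{lemma}
\begin{proof}
Let $r$ be a row at a position at most $h$, and let $c$ be a column at a position at least $h$. Then $M(r,c)$ does not use the edge $p_hq_h$. Deleting this edge separates the comb, apart from its isolated edges, into a left and a right part, once the inactive legs on the wrong side of it are set aside. By the description in Proposition \ref{prop:matchings}, the matching on the left part depends only on $r$, and the matching on the right part depends only on $c$.

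Fix $r'\in R_{u'}$, and let $r$ range over $R_u\cup\{r'\}$. Prolong the leg $r'$ along the spine from $p_{u'}$ to $p_u$. The result is a path $P$ from $\sigma$ to $p_u$ with $2(\ell'+|u-u'|)+1$ edges, where $\ell'$ is the size of $r'$. In $M(r',c)$ the edges of $P$ cover all of its vertices, and in $M(r,c)$ for $r\in R_u$ they cover exactly its interior vertices. This holds both for $u<u'$ and for $u>u'$. So $P$ behaves as one more row at position $u$, of size $\ell'+|u-u'|$.

Consequently each matching $M(r,c)$ under consideration has three parts, on three fixed vertex sets:
\begin{enumerate}
\item a matching of $N+1$ internally disjoint paths from $\sigma$ to $p_u$, in which the path indexed by $r$ is active;
\item a matching that depends only on $c$, covering $\tau$, the spine from $q_h$ to $q_k$, and the columns at positions at least $h$;
\item a set of edges common to all the matchings, covering the remaining vertices.
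\end{enumerate}
Condition on the sizes of the columns. Up to a relabeling of the vertices within each color class, the indexed family $(M(r,c))$ is then determined by the list of sizes
\[
(\ell_1,\ldots,\ell_N,\ \ell'+|u-u'|)
\]
of the paths in (1). Since the embedding in $K_{n,n}$ is uniform, this list determines the conditional distribution of the $N+1$ vectors $(W(r,c))_c$. Exchanging two of the vectors has the same effect on this distribution as exchanging the corresponding sizes.

The sizes are independent, the first $N$ are uniform on $\{1,\ldots,2kN\}$, and the distribution of the last is within $k/(2kN)$ of that uniform distribution. An exchange therefore changes their joint distribution by at most $1/N$. The same argument applies with $u$ and $u'$ reversed. The statement for columns follows by reading the spine backwards.
\end{proof}

This symmetry allows only one row from a second position, whereas a critical array involves rows from $k$ positions. The next lemma bridges the gap. An \emph{orthant} is a set $\{z\in\R^d: z_t\le\theta_t\text{ for all }t\}$ with $\theta\in\R^d$. The first step of the proof uses the expansion of the two-sample Cram\'er--von Mises distance, in the manner of Lehmann \cite{Leh51}.

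\begin{lemma}\label{lem:clouds}
Let $X$ and $Y$ be interchangeable lists in $\R^d$, and let $\mu$ and $\nu$ be their empirical measures, which give mass $1/N$ to each member of the list. For every integer $K\ge1$,
\[
\E\,\sup_B\bigl(\nu(B)-\mu(B)\bigr)\le\frac{2d}K+8dK^{d+1}N^{-1/6},
\]
where $B$ runs over all orthants.
\end{lemma}
\begin{proof}
Suppose that $\psi(X;z)\in[0,1]$ is a function which changes by at most $L/N$ when one member of the list $X$ is altered. Exchanging $X_i$ and $Y_j$ shows that $\E\,\psi(X;Y_j)$ and $\E\,\psi(X;X_i)$ differ by at most $(L+1)/N$. Averaging over $i$ and $j$ gives
\begin{equation}\label{eq:swap}
\Bigl|\,\E\int\psi(X;z)\,d\nu(z)-\E\int\psi(X;z)\,d\mu(z)\Bigr|\le\frac{L+1}N.
\end{equation}
The same holds with the roles of $X$ and $Y$ reversed.

\smallskip
\emph{Step 1: One coordinate.} For $1\le t\le d$ and $z\in\R^d$, put
\[
F_t(z)=\mu\{x: x_t\le z_t\},\qquad\widetilde F_t(z)=\nu\{x: x_t\le z_t\},\qquad\Delta_t=\sup_z|F_t(z)-\widetilde F_t(z)|.
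\]
Apply \eqref{eq:swap} with $L=2$ to the functions $F_t(z)^2$ and $\int F_t(x)\,[z_t\le x_t]\,d\mu(x)$. We find that $\E\int F_t^2\,d\nu$ and $\E\int F_t\widetilde F_t\,d\mu$ are both within $3/N$ of $\E\int F_t^2\,d\mu$. Hence
\[
\E\Bigl(\int F_t^2\,d(\mu+\nu)-2\int F_t\widetilde F_t\,d\mu\Bigr)\le\frac9N.
\]
Adding the symmetric inequality gives $\E\int(F_t-\widetilde F_t)^2\,d(\mu+\nu)\le18/N$.

Regard $D=F_t-\widetilde F_t$ as a right-continuous step function of $z_t$. It starts at $0$, and its jump at a point $\xi$ is at most $(\mu+\nu)\{z_t=\xi\}$ in absolute value. So $|D|^3$ increases at $\xi$ by at most $3D(\xi)^2(\mu+\nu)\{z_t=\xi\}$. Summing over $\xi$, we get $\Delta_t^3\le3\int D^2\,d(\mu+\nu)$. By Jensen's inequality, $\E\Delta_t\le(54/N)^{1/3}\le4N^{-1/3}$. Thus $\Delta=\sum_t\Delta_t$ satisfies $\E\Delta\le4dN^{-1/3}$.

\smallskip
\emph{Step 2: Lipschitz functions of the ranks.} Fix a function $\varphi\colon[0,1]^d\to[0,1]$ that is $K$-Lipschitz for the $\ell^1$ norm. Put $f=\varphi(F_1,\ldots,F_d)$ and $g=\varphi(\widetilde F_1,\ldots,\widetilde F_d)$, so that $|f-g|\le K\Delta$ everywhere. Let
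\[
a=\int f\,d\mu,\qquad a'=\int f\,d\nu,\qquad b=\int g\,d\nu,\qquad b'=\int g\,d\mu.
\]
Then $|a'-b|$ and $|b'-a|$ are at most $K\Delta$. Altering one member of $X$ changes $f$ by at most $Kd/N$, and changes $a$ by at most $(Kd+1)/N$. So \eqref{eq:swap}, applied to $a\cdot f(z)$, gives $\E\,a(a-a')\le(2Kd+2)/N\le4Kd/N$. By symmetry, $\E\,b(b-b')\le4Kd/N$. From the identity
\[
(a-b)^2=a(a-a')+b(b-b')+a(a'-b)+b(b'-a)
\]
we obtain $\E(a-b)^2\le8Kd/N+2K\,\E\Delta\le16KdN^{-1/3}$. Therefore
\begin{equation}\label{eq:lip}
\E\Bigl|\int f\,d\nu-\int f\,d\mu\Bigr|\le\E|a-b|+K\,\E\Delta\le8KdN^{-1/6}.
\end{equation}

\smallskip
\emph{Step 3: Orthants.} For $\alpha\in\{1/K,2/K,\ldots,1\}^d$, let $\varphi_\alpha$ be the product over $t$ of the function of the $t$-th coordinate which is $1$ up to $\alpha_t$, is $0$ from $\alpha_t+1/K$ on, and is linear in between. Let $f_\alpha$ be the corresponding function of Step 2.

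Given the orthant $B$ with corner $\theta$, choose $\alpha$ with $F_t(\theta)\le\alpha_t\le F_t(\theta)+1/K$ for all $t$. Then $f_\alpha=1$ on $B$, so $\nu(B)\le\int f_\alpha\,d\nu$. If $z\notin B$ and $f_\alpha(z)>0$, then for some $t$ we have $z_t>\theta_t$ and $F_t(z)\le F_t(\theta)+2/K$. For each $t$, the set of such $z$ has $\mu$-measure at most $2/K$. Thus $\int f_\alpha\,d\mu\le\mu(B)+2d/K$, and
\[
\sup_B\bigl(\nu(B)-\mu(B)\bigr)\le\frac{2d}K+\sum_\alpha\Bigl|\int f_\alpha\,d\nu-\int f_\alpha\,d\mu\Bigr|.
\]
There are $K^d$ values of $\alpha$, so the lemma follows from \eqref{eq:lip}.
\end{proof}

We can now prove the main result. By Lemma \ref{lem:chords}, the following statement implies Theorem \ref{intro:main}.

\begin{thm}\label{thm:main}
Let $k\ge3$, and put
\[
m=3k(4k+2)^{3k},\qquad K=40k^2m^{2k},\qquad N=K^{12k+12},\qquad n_0(k)=5k^2N^2,
\]
so that $\log n_0(k)=O(k^3\log k)$. If $n\ge n_0(k)$, then for every generic weight $w$ there are a comb $G\subset K_{n,n}$, rows $r_i\in R_{i-1}$ and columns $c_i\in C_i$ such that $(w(M(r_i,c_j)))$ is critical.
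\end{thm}
\begin{proof}
Take a random comb. Let ${\bf u}=(u_1,\ldots,u_k)$ and ${\bf v}=(v_1,\ldots,v_k)$ be lists of positions with $u_i\le i-1$ and $v_j\ge j$. Choose $r_i\in R_{u_i}$ and $c_j\in C_{v_j}$ uniformly, independently of one another and of the comb. Then $a_{ij}=W(r_i,c_j)$ is defined whenever $j\ge i-1$. Let $\pi({\bf u},{\bf v})$ be the probability that this array is critical. We must show that
\[
\pi_{\rm start}=\pi\bigl((0,1,\ldots,k-1),(1,2,\ldots,k)\bigr)
\]
is positive.

The entries $W(r,c)$ with $r\in R_0$ and $c\in C_k$ form a full $N\times N$ matrix. They are the weights of distinct matchings and $w$ is generic, so no cross difference vanishes. By Corollary \ref{cor:density},
\[
\pi_{\rm end}=\pi\bigl((0,\ldots,0),(k,\ldots,k)\bigr)\ge m^{-2k}.
\]
We pass from the first pair of lists to the second in $2(k-1)$ steps. First we change $u_i$ from $i-1$ to $0$ for $i=2,\ldots,k$, and then we change $v_j$ from $j$ to $k$ for $j=1,\ldots,k-1$. We claim that each step increases $\pi$ by at most $20k/K$.

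Consider the step that changes $u_i$, and fix the labels of all the chosen legs other than $r_i$. This does not affect the distribution of the comb. To each row $r\in R_{i-1}\cup R_0$ associate the vector $Z(r)\in\R^{2k}$ whose coordinates are
\[
\pm\bigl(W(r,c_j)-W(r,c_i)\bigr)\qquad(i-1\le j\le k),
\]
padded with zeros. The columns involved have positions at least $i-1$. By Lemma \ref{lem:subdivide} with $h=i-1$, the lists $(Z(r))_{r\in R_{i-1}}$ and $(Z(r))_{r\in R_0}$ are interchangeable. Let $\mu$ and $\nu$ be their empirical measures.

The $i$-th row of the array contributes $a_{it}-a_{ii}$ to $\kappa(s,t)$ if $i=s$, contributes $a_{i,i-1}-a_{ii}$ if $s<i\le t$, and contributes nothing otherwise. So once the comb is given, each inequality in Definition \ref{def:critical} either does not involve $r_i$ or is an upper bound on one coordinate of $Z(r_i)$. Only finitely many vectors $Z(r)$ occur, so strict bounds can be replaced by weak ones. Hence there is an orthant $B$ such that, for every choice of $r_i\in R_{i-1}\cup R_0$, the array is critical exactly when $Z(r_i)\in B$. The orthant depends on the comb, but Lemma \ref{lem:clouds} is uniform over all orthants. With $d=2k$, it shows that the step increases the probability by
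\[
\E\bigl(\nu(B)-\mu(B)\bigr)\le\frac{4k}K+16kK^{2k+1}N^{-1/6}=\frac{20k}K.
\]
Averaging over the fixed labels proves the claim for this step.

Now consider the step that changes $v_j$. The $j$-th column contributes $a_{sj}-a_{jj}$ to $\kappa(s,t)$ if $j=t$, contributes $a_{j+1,j}-a_{jj}$ if $s\le j<t$, and contributes nothing otherwise. All the chosen rows are now at position $0$. So the same argument applies to the vectors with coordinates $\pm(W(r_i,c)-W(r_j,c))$, $1\le i\le k$, for $c\in C_j\cup C_k$, using the column form of Lemma \ref{lem:subdivide} with $h=j$.

Summing over all the steps, we conclude that
\[
\pi_{\rm start}\ge m^{-2k}-\frac{40k(k-1)}K>0.\qedhere
\]
\end{proof}

\section{Applications to Triangulations and Related Ideals}
We first deduce the geometric form of the theorem.

\begin{proof}[Proof of Theorem \ref{intro:triang}]
A regular triangulation of $B_n$ is induced by an open set of weights, and hence by a generic weight $w$. Its Stanley--Reisner ideal is the radical of $\ini_w(I_n)$ by \cite[Thm.~8.3]{Stu96}. By Theorem \ref{thm:main} and Lemma \ref{lem:chords}, this radical has a minimal generator of degree $k$, which corresponds to a minimal non-face with $k$ vertices.
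\end{proof}

Since $B_n$ is a transportation polytope, Theorem \ref{intro:main} shows that the cubic bound of \cite{DJ16} for flow polytopes has no analogue for Gr\"obner bases. The obstruction also passes to every configuration that has $B_n$ as a face. We record two cases. The first is the model for partial rankings, whose ideal is also generated in degree at most three \cite{YOT14}.

\begin{cor}
Let $k\ge3$ and $n\ge n_0(k)$. For each of the following configurations, every initial ideal of its homogeneous toric ideal, with respect to any term order, has a minimal generator of degree $k$.
\begin{enumerate}
\item The rankings of $n$ out of $n'$ candidates, for any $n'\ge n$. These are the matchings with $n$ edges in $K_{n,n'}$.
\item The matchings of all sizes in $K_{n,n}$. These are the stable sets of a perfect graph, namely the line graph of $K_{n,n}$.
\end{enumerate}
\end{cor}
\begin{proof}
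In both cases the perfect matchings of $K_{n,n}$ are the points of the configuration on a face. The fiber of a monomial in the variables of a face involves only variables of that face. So such a monomial is standard for a term order if and only if it is standard for $I_n$ under the restricted order. The result follows from Theorem \ref{thm:main} and Lemma \ref{lem:chords}.
\end{proof}

Although our proof uses the symmetry of $K_{n,n}$, the conclusion is not special to dense graphs.

\begin{cor}
For all $k\ge3$ and $g\ge 4$, there is a bipartite graph of maximum degree three and girth at least $g$ such that the toric ideal of its perfect matchings is generated in degree at most three, but has no Gr\"obner basis of degree less than $k$.
\end{cor}
\begin{proof}
Start with $K_{n,n}$ for $n=n_0(k)$. Replace a vertex $v$ by a path $(v',z,v'')$, and distribute the edges at $v$ between $v'$ and $v''$. The perfect matchings of the old and new graphs correspond bijectively. The edge $zv'$ is used exactly when one of the old edges at $v''$ is used, and similarly for $zv''$. So the new coordinates are linear in the old ones, and the toric ideal is unchanged. Repeating this operation lowers the maximum degree to three. Replacing an edge by three edges is a special case of the operation, and doing so repeatedly raises the girth. The resulting ideal is still $I_n$, which is generated in degree at most three by \cite{YOT14}.
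\end{proof}

\section{Concluding Remarks}
Theorem \ref{intro:main} settles whether $\gamma(n)$ is bounded, but it does not determine the rate of growth. There is a large gap between our lower bound and the upper bound $n$ of \cite{DS98}. Our losses come from the pigeonhole step in Proposition \ref{prop:matrix}, the count in Corollary \ref{cor:density}, and the grid in Lemma \ref{lem:clouds}.

\begin{question}
Does $\gamma(n)$ grow linearly, or at least like a positive power of $n$?
\end{question}

The arguments of Sections 3 and 4 depend on having real weights, so they say nothing about triangulations that are not regular.

\begin{question}
Is there a constant $D$ such that every Birkhoff polytope has a triangulation on its vertices, not necessarily regular, whose minimal non-faces have at most $D$ vertices?
\end{question}

\end{document}
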